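\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\HH{\mathbb{H}}
\newcommand\RR{\mathbb{R}}
\newcommand\sO{\mathcal{O}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fw{\mathfrak{w}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1} (#2).}

\begin{document}

\title[A mean value proof of H\"older continuity]
{A mean value proof of H\"older continuity for boundary-degenerate elliptic equations}
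\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feehan and Pop that variational solutions to elliptic equations of Heston type are H\"older continuous up to the degenerate boundary, corner points included. A mean value inequality, obtained from a single test function, bounds subsolutions. The same bound, applied to the logarithm of a supersolution, gives the decay of oscillation. We quote only the interior estimates for uniformly elliptic equations. No weighted Sobolev, Poincar\'e or John--Nirenberg inequality is needed, and no Moser or De Giorgi iteration is performed. The Harnack inequality and H\"older continuity for the obstacle problem follow.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $\sO$ be an open subset of $\HH=\RR^{n-1}\times(0,\infty)$, where $n\ge2$, and write points as $z=(x,y)$. Let $\Gamma_0$ be the interior of $\partial\sO\cap\partial\HH$ in $\partial\HH$, and let $\Gamma_1=\partial\sO\setminus\bar\Gamma_0$. Feehan and Pop \cite{FP} studied the problem
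\[
Au=f\quad\text{in }\sO,\qquad u=0\quad\text{on }\Gamma_1,
\]
with no condition on $\Gamma_0$, for operators
\begin{equation}\label{eq:nondiv}
Au=-y\,a^{ij}u_{z_iz_j}-(\beta a^{in}-y\hat b^i)u_{z_i}+cu,\qquad \beta>0,
\end{equation}
modeled on the generator of the Heston process. Their main theorem \cite[Theorems 1.11 and 1.13]{FP} asserts that variational solutions are H\"older continuous up to $\Gamma_0$ and up to the corner set $\bar\Gamma_0\cap\bar\Gamma_1$. To prove it, they rebuild Moser's theory in weighted spaces.

The purpose of this article is to show that the weighted theory can be replaced by one differential inequality, for the mean of $u^2$ over half-balls centered on $\partial\HH$.

\subsection{Summary of main results}

\subsubsection{Mathematical preliminaries}
With $b^j=\hat b^j+\partial_ia^{ij}$, the operator \eqref{eq:nondiv} becomes
\[
Au=-y^{1-\beta}\operatorname{div}(y^\beta a\nabla u)+y\,b\cdot\nabla u+cu .
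\]

\begin{assump}\label{assump}
The matrix $a\in W^{1,\infty}(\sO)$ is symmetric, and there are positive constants $\nu_0,\Lambda$ such that $\nu_0I\le a\le\Lambda I$ and $|\nabla a|+|b|+|c|\le\Lambda$ a.e.\ in $\sO$.
\end{assump}

This follows from \cite[Assumption 1.1]{FP} after multiplying $\Lambda$ by a dimensional constant. We fix a finite exponent $s$ and use the notation
\[
d\fm=y^{\beta-1}\,dz,\qquad N=n+\beta-1,\qquad \sigma=1-N/s,\qquad\text{where } s>N\text{ and } s\ge2 .
\]
We call $n,\beta,\nu_0,\Lambda,s$ the \emph{data}. Balls $B=B_r(z)\subset\RR^n$ are Euclidean, $B^+=B\cap\HH$, and $\|\cdot\|_{p,U}$ is the norm of $L^p(U)=L^p(U,\fm)$.

Let $H^1(U)$ be the space of weakly differentiable $u$ with $\int_U(u^2+y|\nabla u|^2)\,d\fm<\infty$. A \emph{smooth test function} is an element of $C^\infty(\bar\HH)$ whose support is compact and at positive distance from $\HH\setminus\sO$. It need not vanish on $\partial\HH$. Let $V$ be the closure of these functions in $H^1(\sO)$. A \emph{test function in} $B$ is an element of $V$ supported in a compact subset of $B$. Set
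\[
\fa(u,v)=\int_\sO\big(y\,a\nabla u\cdot\nabla v+y\,(b\cdot\nabla u)v+cuv\big)\,d\fm,
\qquad (f,v)=\int_\sO fv\,d\fm .
\]
We say that $Au\le f$ \emph{in} $\sO\cap B$ if $u\in H^1(\sO\cap B)$, $f\in L^s(\sO\cap B)$, and $\fa(u,v)\le(f,v)$ for all test functions $v\ge0$ in $B$. The relations $Au\ge f$, $Au=f$ and $|Au|\le f$ are read accordingly. We say that $u$ \emph{vanishes on} $\Gamma_1\cap B$ if $\zeta u\in V$ for all $\zeta\in C_0^\infty(B)$. This is automatic when $B^+\subset\sO$, by Lemma \ref{lem:test}.

In the next three theorems, $z_0\in\partial\HH$ and $0<R_1<R_0$ are arbitrary, and
\[
B=B_{R_0}(z_0),\qquad B'=B_{R_1}(z_0).
\]

\subsubsection{Local supremum bounds}

\begin{thm}[Supremum estimate]\label{thm:sup}
If $Au\le f$ in $\sO\cap B$ and $u^+$ vanishes on $\Gamma_1\cap B$, then
\[
\sup_{\sO\cap B'}u\le C\big(\|u^+\|_{2,\sO\cap B}+\|f\|_{s,\sO\cap B}\big),
\]
where $C$ depends only on the data, $R_0$ and $R_1$.
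\end{thm}

\subsubsection{H\"older continuity for the variational equation}
The following is the main theorem.

\begin{thm}[H\"older continuity up to $\bar\Gamma_0$]\label{thm:main}
Suppose that, for some $\theta>0$,
\begin{equation}\label{eq:thick}
|B_r^+(z)\setminus\sO|\ge\theta r^n\quad\text{for all }z\in B^+\cap\partial\sO\text{ and }0<r\le1 .
\end{equation}
If $|Au|\le f$ in $\sO\cap B$ and $u$ vanishes on $\Gamma_1\cap B$, then $u\in C^\alpha(\overline{\sO\cap B'})$ and
\[
\|u\|_{C^\alpha(\overline{\sO\cap B'})}\le C\big(\|u\|_{2,\sO\cap B}+\|f\|_{s,\sO\cap B}\big).
\]
Here $\alpha\in(0,1)$ depends only on the data and $\theta$, and $C$ depends in addition on $R_0$ and $R_1$.
\end{thm}

\begin{rmk}[Comparison with the statements of Feehan and Pop]\label{rmk:compare}
The weight in \cite{FP} is $\fw=y^{\beta-1}\kappa$, with $\kappa=e^{-\tau|x|-\mu y}$, and the bilinear form there is $\fa(u,\kappa v)$. The space $H_0^1(\sO\cup\Gamma_0,\fw)$ has the same elements of bounded support as $V$. Since $\kappa^{\pm1}$ are locally Lipschitz, solutions and subsolutions in the sense of \cite{FP} are such in our sense.

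If $B^+\subset\sO$, then \eqref{eq:thick} and the boundary condition are vacuous. At a corner point, the uniform exterior cone condition gives \eqref{eq:thick} with $\theta$ depending only on the cone. The Koch distance $d(z,z')=|z-z'|/\sqrt{y+y'+|z-z'|}$ obeys $|z-z'|\le2\sqrt{R_0}\,d(z,z')$ on $B^+$, so the Euclidean $C^\alpha$ norm controls the $C^\alpha_s$ norm of \cite{FP}.

Thus Theorem \ref{thm:main}, with $R_1=R_0/2$, contains \cite[Theorems 1.11 and 1.13]{FP}. Those results require $s>\max\{2n,n+\beta\}$ and, at corners, an interior cone as well. Likewise, Theorem \ref{thm:sup} contains \cite[Theorems 1.5 and 1.6]{FP}. The dependence of the constants on $\beta$ is implicit in those statements.
\end{rmk}

\subsubsection{H\"older continuity for the variational inequality}

\begin{thm}[Obstacle problem]\label{thm:obstacle}
Let $f\le g$ belong to $L^s(\sO\cap B)$, and let $A\psi\le g$ in $\sO\cap B$. Suppose that $u\in H^1(\sO\cap B)$ obeys $u\ge\psi$ and
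\begin{equation}\label{eq:VI}
\fa(u,v)\ge(f,v)\quad\text{for all test functions $v$ in $B$ with }u+v\ge\psi .
\end{equation}
Then $f\le Au\le g$ in $\sO\cap B$. Hence, if \eqref{eq:thick} holds and $u$ vanishes on $\Gamma_1\cap B$, then the conclusion of Theorem \ref{thm:main} holds with $|f|+|g|$ in place of $f$.
\end{thm}

Remark \ref{rmk:obstacle} explains the relation with \cite[Theorem 1.20]{FP}.

\subsubsection{Harnack inequality}
We also recover \cite[Theorem 1.24]{FP}, in which connectedness is tacit.

\begin{thm}[Harnack inequality]\label{thm:harnack}
Let $\sO'\subset\sO$ be a bounded, connected open set with $\dist(\sO',\HH\setminus\sO)\ge\delta>0$. If $u\ge0$ and $Au=0$ in $\sO$, then $\sup_{\sO'}u\le C\inf_{\sO'}u$, where $C$ depends only on $n,\beta,\nu_0,\Lambda,\delta$ and $\diam\sO'$.
\end{thm}

\subsection{Connections with previous research}

\subsubsection{Other proofs}
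Koch \cite{Koch} treated the whole half-space using estimates for fundamental solutions. The proof in \cite{FP} combines Koch's weighted Sobolev inequality, an extension operator, a weighted Poincar\'e inequality, three Moser iterations, and the abstract John--Nirenberg inequality of Bombieri and Giusti. The resulting boundary estimate is then matched with the uniformly elliptic theory of \cite[Chapter 8]{GT}. We retain only this last ingredient.

There are later approaches to related operators. Epstein and Mazzeo \cite{EM} prove doubling and Poincar\'e inequalities for Kimura operators and then apply Moser's method. Sire, Terracini and Vita \cite{STV} treat the weight $|y|^\beta$ by regularization, blow-up and Liouville theorems. Dong and Phan \cite{DP} develop a weighted $L^p$ theory for the conormal problem. These works reach further in other directions but, to our knowledge, do not address corners with a rough Dirichlet boundary.

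\subsubsection{Sources of the ideas}
For $a=I$ and $b=c=0$, the mean value property on half-balls belongs to Weinstein's axially symmetric potential theory \cite{Weinstein}. Our computation imitates the mean value inequality on minimal submanifolds \cite{MS}.

Applying a supremum estimate to the logarithm of a supersolution is an idea of Moser \cite{Moser}; see also \cite[Chapter 4]{HL} and, for the Neumann problem, \cite[\S4]{MP}. Moser controls the logarithm by an energy estimate and a Poincar\'e inequality. We use Harnack chains instead, as is done in work on global integrability \cite{Lindqvist,Staples}.

The formulation of Proposition \ref{prop:growth} follows the growth lemmas of Landis \cite{Landis}, and $f\le Au\le g$ is an inequality of Lewy--Stampacchia type \cite{LS}. The truncation, oscillation and absorption arguments are standard. Our contribution is the observation that these devices together make the weighted theory unnecessary.

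\subsection{Mathematical highlights and guide to the article}
Section \ref{sec:prelim} collects routine facts. In \S\ref{sec:sup} we show that the weighted mean of the square of a nonnegative subsolution is almost increasing in the radius, which gives Theorem \ref{thm:sup}. In \S\ref{sec:holder} we note that the interior theory lets a positive supersolution $w$ decay at most like a power of $y$. The subsolution $\log(1/w)$ then grows at most like $\log(1/y)$, which is square integrable, so it is bounded above by Theorem \ref{thm:sup}. This proves the main theorem, at corner points and elsewhere alike. Sections \ref{sec:obstacle} and \ref{sec:harnack} contain the two applications.

\subsection{Notation and conventions}
Suprema, infima and oscillations are essential ones, and $|U|$ is Lebesgue measure. We write $B_r=B_r(0)$ and $\mathbf e=(0,1)\in\HH$. The operator $A$ with $c$ replaced by $0$ is denoted $A_0$. Within a proof, $C$ and the constants in $O(\cdot)$ depend only on the quantities allowed in the statement.

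\section{Test functions and interior estimates}\label{sec:prelim}

Integration by parts in $y$ gives the Hardy inequality
\begin{equation}\label{eq:hardy}
\beta\int v^2\,d\fm=-2\int vv_y\,y^\beta dz\le2\int|v||\nabla v|\,y^\beta dz
\end{equation}
for smooth test functions, and hence for all $v\in V$ with bounded support.

\begin{lem}[Test functions]\label{lem:test}
If $v\in H^1(\sO)$ has bounded support at positive distance from $\HH\setminus\sO$, then $v\in V$. Moreover, $V$ is stable under multiplication by functions in $W^{1,\infty}(\sO)$ with bounded support, and under $v\mapsto F(v)$ for Lipschitz, piecewise $C^1$ functions $F$ with $F(0)=0$.
\end{lem}

\begin{proof}
Extend $v$ by zero and mollify $v(x,y+\eps)$ at a sufficiently small scale. This produces smooth test functions. Their gradients converge to $\nabla v$ in $L^2(y^\beta dz)$ as $\eps\to0$, because the shifts are contractions of that space and converge to the identity on the dense subspace $C_0^\infty(\HH)$. By \eqref{eq:hardy} and the Cauchy--Schwarz inequality, the functions are also Cauchy in $L^2(\fm)$. Thus $v\in V$.

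It follows that the two operations map smooth test functions into $V$. They are bounded on $H^1(\sO)$ and continuous on $L^2(\sO)$, and $V$ is weakly closed, so they preserve $V$.
\end{proof}

The approximation preserves signs. It is therefore enough to verify $Au\le f$ on nonnegative smooth test functions.

Outside $\sO$ we set $a=\nu_0I$, and we extend $b$, $c$ and all source functions by zero. The extended matrix is merely measurable. An inequality \emph{in} $B^+$ refers to these coefficients, with $\HH$ in place of $\sO$.

\begin{lem}[Extension by zero]\label{lem:zero}
Let $B$ be any ball. If $Au\le f$ in $\sO\cap B$ and $u^+$ vanishes on $\Gamma_1\cap B$, then $u^+$, extended by zero, obeys $Au^+\le|f|$ in $B^+$.
\end{lem}

\begin{proof}
Elements of $V$ extend by zero to $H^1(\HH)$, so $u^+\in H^1(B^+)$. Given $0\le\varphi\in C_0^\infty(B)$, test with $\varphi\chi$, where $\chi=\min\{u^+/\eps,1\}$. Since $a\nabla u\cdot\nabla\chi\ge0$, we obtain
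\[
\int_\sO\chi\,\big(y\,a\nabla u\cdot\nabla\varphi+y\,(b\cdot\nabla u)\varphi+cu\varphi\big)\,d\fm\le(|f|,\varphi).
\]
Now let $\eps\to0$.
\end{proof}

The only regularity results that we quote are the local maximum principle and the weak and full Harnack inequalities for uniformly elliptic equations \cite[Theorems 8.17, 8.18 and 8.20]{GT}. We use them in the following form. Let $z_1\in\HH$ have height $y_1$, let $0<r\le\min\{1,y_1/8\}$, and let $w\ge0$ on $D=B_{4r}(z_1)$. Then, with $C$ depending only on the data,
\begin{align}
\label{eq:intsup}
\sup_{B_r(z_1)}w&\le C\Big(r^{-n}\int_Dw^2\,dz\Big)^{1/2}+Cr^\sigma\|f\|_{s,D}&&\text{if }Aw\le f\text{ in }D,\\
\label{eq:intweak}
r^{-n}\int_{B_r(z_1)}w\,dz&\le C\inf_{B_r(z_1)}w+Cr^\sigma\|f\|_{s,D}&&\text{if }Aw\ge-f\text{ in }D,\\
\label{eq:intharnack}
\sup_{B_r(z_1)}w&\le C\inf_{B_r(z_1)}w&&\text{if }Aw=0\text{ in }D.
\end{align}
Indeed, $1/2\le y/y_1\le3/2$ on $D$. So $y_1^{-\beta}y^{\beta-1}A$ is a uniformly elliptic operator in divergence form, with drift $O(1)$ and potential $O(1/r)$. Since $s>n/2$, the cited theorems apply, and their source term is
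\[
r^{2-n/s}\|y_1^{-\beta}y^{\beta-1}f\|_{L^s(D,dz)}\le Cr^{2-n/s}y_1^{-(s+\beta-1)/s}\|f\|_{s,D}\le Cr^\sigma\|f\|_{s,D}.
\]

\begin{rmk}[Scaling]\label{rmk:scaling}
For $z_0\in\partial\HH$, the substitution $z\mapsto z_0+rz$ preserves the form of the equation and multiplies $\nabla a$, $b$, $c$ and $f$ by $r$. The $L^s$ norm of the source is therefore multiplied by $r^\sigma$.
\end{rmk}

\section{Supremum estimates from a mean value inequality}\label{sec:sup}

\begin{prop}[Mean value inequality]\label{prop:mean}
Let $0<R\le1$. Suppose that $w\ge0$ obeys $Aw\le f$ in $\sO\cap B_R$ and vanishes on $\Gamma_1\cap B_R$. Then
\begin{equation}\label{eq:mean}
\rho^{-n-\beta}\int_{\sO\cap B_\rho}w^2y^\beta dz\le C\big(\|w\|_{2,\sO\cap B_R}+\|f\|_{s,\sO\cap B_R}\big)^2,\qquad0<\rho\le R,
\end{equation}
where $C$ depends only on the data and $R$.
\end{prop}

\begin{proof}
By homogeneity, assume that the sum of the two norms is $1$. For $0<r\le r_0:=\min\{1,R/(2\sqrt\Lambda)\}$, define on $\sO$
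\[
q(z)=a(z)^{-1}z\cdot z,\qquad\eta=(r^2-q)^+ .
\]
We have $|z|^2/\Lambda\le q\le|z|^2/\nu_0$ and $\nabla q=2a^{-1}z+O(|z|^2)$. Hence $\eta\in W^{1,\infty}(\sO)$ vanishes outside $B_{\sqrt\Lambda r}$, and on $\{q<r^2\}$,
\begin{equation}\label{eq:eta}
\eta\le r^2,\qquad|\nabla\eta|\le Cr,\qquad a\nabla\eta=-2z+O(r^2),\qquad z\cdot\nabla\eta=2\eta-2r^2+O(r^3).
\end{equation}
With all integrals taken over $\sO$, put
\[
I(r)=\int\eta w^2y^\beta dz,\qquad J(r)=\int_{\{q<r^2\}}w^2y^\beta dz,\qquad E(r)=\int\eta^2|\nabla w|^2y^\beta dz .
\]
By Fubini's theorem, $I(r)=\int_0^r2tJ(t)\,dt$. We evaluate
\[
T=-\int\eta\;z\cdot\nabla(w^2)\,y^\beta dz
\]
in two ways.

\step{1}{The equation}
Test with $\eta^2w$, as Lemma \ref{lem:test} permits. The symmetry of $a$ and \eqref{eq:eta} give
\begin{equation}\label{eq:tested}
\nu_0E+2T\le Cr^2\sqrt{EJ}+\int\big(|f|w+\Lambda w^2\big)\eta^2\,d\fm .
\end{equation}
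By \eqref{eq:hardy} with $v=\eta w$, and by H\"older's inequality with $\fm(B_r^+)=Cr^N$,
\[
\int\eta^2w^2\,d\fm\le Cr^2\sqrt{EJ}+Cr^3J,\qquad
\int\eta^2f^2\,d\fm\le Cr^{4+N(1-2/s)}=Cr^{N+2+2\sigma}.
\]
Since $|f|w\le r^{\sigma-1}w^2+r^{1-\sigma}f^2$ and $r\le1$, the right-hand side of \eqref{eq:tested} is at most
\[
Cr^{1+\sigma}\sqrt{EJ}+Cr^{2+\sigma}J+Cr^{N+3+\sigma}.
\]
The first of these terms is at most $\nu_0E+Cr^{2+2\sigma}J$. Therefore
\begin{equation}\label{eq:Tupper}
T\le Cr^{2+\sigma}J+Cr^{N+3+\sigma}.
\end{equation}

\step{2}{Integration by parts}
Since $\operatorname{div}(y^\beta z)=(N+1)y^\beta$, the last relation in \eqref{eq:eta} gives
\begin{equation}\label{eq:Tparts}
T=\int\big((N+1)\eta+z\cdot\nabla\eta\big)w^2y^\beta dz=(N+3)I-2r^2J+O(r^3)J .
\end{equation}
There are no boundary terms. This is clear when $w$ is a smooth test function, because $y^\beta=0$ on $\partial\HH$. It persists by density, because $w$ agrees with an element of $V$ near $\supp\eta$.

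\step{3}{Monotonicity}
We have $rI'=2r^2J$ for a.e.\ $r$. So \eqref{eq:Tupper} and \eqref{eq:Tparts} show that $G(r)=I(r)+r^{N+3}$ obeys
\[
(N+3)G\le(1+Cr^\sigma)\,rG',\qquad\text{whence}\qquad\frac{d}{dr}\log\frac{G(r)}{r^{N+3}}\ge-Cr^{\sigma-1}.
\]
As $\sigma>0$ and $G(r_0)\le C$, integration from $r$ to $r_0$ yields $I(r)\le Cr^{N+3}$. Finally, $\eta\ge r^2/2$ on $\sO\cap B_\rho$ for $\rho=r\sqrt{\nu_0/2}$. This proves \eqref{eq:mean} for $\rho\le r_0\sqrt{\nu_0/2}$, and for larger $\rho$ it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sup}]
By Lemma \ref{lem:zero}, $w=u^+$ obeys $Aw\le|f|$ in $B^+$. Let $R=\min\{1,R_0-R_1\}$ and $z_1=(x_1,y_1)\in B'\cap\HH$. If $y_1>R/2$, then \eqref{eq:intsup} with $r=R/16$ gives the required bound near $z_1$. Otherwise, use \eqref{eq:intsup} with $r=y_1/8$, and note that
\[
r^{-n}\int_{B_{4r}(z_1)}w^2\,dz\le Cy_1^{-n-\beta}\int_{B^+_{2y_1}(x_1,0)}w^2y^\beta dz .
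\]
The right-hand side is bounded by Proposition \ref{prop:mean}, applied in $B_R(x_1,0)\subset B$.
\end{proof}

\section{H\"older continuity for the variational equation}\label{sec:holder}

\subsection{A growth lemma}
We first record the usual count of the balls in a Harnack chain.

\begin{lem}[Chains]\label{lem:chain}
Suppose that $h:B_2^+\to[0,\infty)$ obeys $h(z')\le C_0h(z)$ whenever $|z'-z|\le y/16$. Then there is $\gamma=\gamma(C_0)>0$ such that
\[
(y/4)^\gamma h(\mathbf e)\le h(z)\le(4/y)^\gamma h(\mathbf e),\qquad z\in B_2^+ .
\]
\end{lem}

\begin{proof}
For $0\le t\le1$, the point $z_t=(1-t)z+t\mathbf e\in B_2^+$ has height at least $\max\{t,y/2\}\ge(y+t)/3$. Define $t_i$ by $y+t_i=(1+\frac1{144})^iy$, stopping at $t=1$. Since $|z-\mathbf e|\le3$, the distance between consecutive points $z_{t_i}$ is at most $1/16$ of the height of either. The number of steps is at most $C\log(4/y)$.
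\end{proof}

\begin{prop}[Growth lemma]\label{prop:growth}
Let $z_1\in\bar\HH$, $0<r\le1$, $B=B_{35r}(z_1)$ and $t\ge0$. Suppose that $w\ge0$ obeys $Aw\ge-f$ in $\sO\cap B$, that $(t-w)^+$ vanishes on $\Gamma_1\cap B$, and that
\[
\big|B_r^+(z_1)\setminus\{z\in\sO:w(z)<t\}\big|\ge\theta r^n
\]
for some $\theta>0$. Then, with $C$ depending only on the data and $\theta$,
\[
t\le C\Big(\inf_{\sO\cap B_r(z_1)}w+r^\sigma\|f\|_{s,\sO\cap B}\Big).
\]
\end{prop}

\begin{proof}
\textbf{Step 1} (Reductions).
As $w\ge0$, we may replace $c$ and $f$ by $|c|$ and $|f|$. Then $A(t-w)\le ct+f$, and Lemma \ref{lem:zero} gives $A(t-w)^+\le ct+f$ in $B^+$. Replace $w$ by $t-(t-w)^+$, which equals $t$ outside $\sO$. Now
\[
0\le w\le t,\qquad Aw\ge-f\ \text{ in }B^+,\qquad|\{w=t\}\cap B_r^+(z_1)|\ge\theta r^n .
\]
Write $z_1=(x_1,y_1)$. If $y_1\ge8r$, the conclusion follows from \eqref{eq:intweak}. Otherwise $B_r(z_1)\subset B_{9r}(x_1,0)$ and $B_{27r}(x_1,0)\subset B$. We rescale $B_{9r}(x_1,0)$ to $B_1$, which replaces $\theta$ by $9^{-n}\theta$ and $\Lambda$ by at most $9\Lambda$. By Remark \ref{rmk:scaling}, it remains to prove that
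\begin{equation}\label{eq:goal}
t+k\le C\inf_{B_1^+}(w+k)\qquad\text{for every }k>\|f\|_{s,B_3^+}.
\end{equation}

\step{2}{A lower bound by a power of $y$}
For $z\in B_2^+$, let $W(z)=B_{y/8}(z)$ and $h(z)=\inf_{W(z)}(w+k)$. By \eqref{eq:intweak},
\begin{equation}\label{eq:avg}
\frac1{|W(z)|}\int_{W(z)}(w+k)\le Ch(z).
\end{equation}
If $|z'-z|\le y/16$, then $B_{y/16}(z')\subset W(z)\cap W(z')$, so \eqref{eq:avg} gives $h(z')\le Ch(z)$. Thus Lemma \ref{lem:chain} applies to $h$.

Choose $\delta=\delta(n,\theta)>0$ with $|B_1^+\cap\{y<\delta\}|\le\theta/2$. Cover the rest of $B_1^+$ by at most $C$ balls $W(z')$ with $z'\in B_1^+$ and $y'\ge\delta$. One of them meets $\{w=t\}$ in a set of measure at least $1/C$. For that ball, \eqref{eq:avg} and Lemma \ref{lem:chain} give $t+k\le Ch(z')\le Ch(\mathbf e)$. Since $w+k\ge h$ at Lebesgue points, a second use of Lemma \ref{lem:chain} shows that
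\begin{equation}\label{eq:log}
0\le v:=\log\frac{t+k}{w+k}\le C+\gamma\log\frac4y\qquad\text{a.e.\ in }B_2^+ .
\end{equation}

\step{3}{Removing the power}
Because $\beta>0$, the bound \eqref{eq:log} gives $\|v\|_{2,B_2^+}\le C$. The function $v$ is a Lipschitz function of $t-w$ and is zero where $w=t$. So it vanishes on $\Gamma_1\cap B_2$ by Lemma \ref{lem:test}, and it is zero outside $\sO$.

Let $\varphi\ge0$ be a smooth test function in $B_2$, and test $Aw\ge-f$ with $\varphi/(w+k)$. Since $\nabla v=-\nabla w/(w+k)$, we obtain
\[
\int\big(a\nabla v\cdot\nabla\varphi+(b\cdot\nabla v)\varphi+\varphi\,a\nabla v\cdot\nabla v\big)y^\beta dz\le\int\frac{cw+f}{w+k}\,\varphi\,d\fm .
\]
Hence $A_0v\le c+f/k$ in $\sO\cap B_2$, and this source has $L^s$ norm at most $C$. Theorem \ref{thm:sup} gives $v\le C$ in $B_1^+$, which is \eqref{eq:goal}.
\end{proof}

\subsection{Decay of the oscillation}

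\begin{proof}[Proof of Theorem \ref{thm:main}]
By homogeneity, assume that $\|u\|_{2,\sO\cap B}+\|f\|_{s,\sO\cap B}=1$. Let $r_0=\min\{1,(R_0-R_1)/2\}$ and $U=\sO\cap B_{R_1+r_0}(z_0)$. Theorem \ref{thm:sup}, applied to $\pm u$, gives $|u|\le C$ in $U$. Hence $|A_0u|\le g:=|f|+\Lambda|u|$ in $U$, with $\|g\|_{s,U}\le C$.

Fix $z\in\sO\cap B'$ and put $\omega(r)=\osc_{\sO\cap B_r(z)}u$. Let $L=35\cdot36$ and $0<r\le r_0/L$. Let $M$ and $m$ be the supremum and infimum of $u$ on $\sO\cap B_{Lr}(z)$, and let $t=(M-m)/2$. We apply Proposition \ref{prop:growth}, with operator $A_0$, source $g$ and center $z$, to one of the functions $w=M-u$ and $w=u-m$.

\smallskip\noindent\emph{Case} 1 ($B_{35r}^+(z)\subset\sO$).
One of the two functions is at least $t$ on half of $B_r^+(z)$, and the boundary condition is vacuous. So the proposition applies with radius $r$.

\smallskip\noindent\emph{Case} 2 ($B_{35r}^+(z)\not\subset\sO$).
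This convex set then contains a point of $\partial\sO$, so $|B_{36r}^+(z)\setminus\sO|\ge\theta r^n$ by \eqref{eq:thick}. One of $M$ and $-m$ is at least $t$. Changing the sign of $u$ if necessary, assume that $M\ge t$, and take $w=M-u$. Then $(t-w)^+=(u-(M-t))^+$ vanishes on $\Gamma_1\cap B$ by Lemma \ref{lem:test}. So the proposition applies with radius $36r$.

\smallskip
In both cases $\inf_{\sO\cap B_r(z)}w\le\omega(Lr)-\omega(r)$, and therefore $\omega(Lr)\le C(\omega(Lr)-\omega(r)+r^\sigma)$. That is,
\[
\omega(r)\le\lambda\,\omega(Lr)+r^\sigma,\qquad0<r\le r_0/L,
\]
where $\lambda\in(0,1)$, after the factor $\|g\|_{s,U}$ is normalized to be at most $1$, depends only on the data and $\theta$. (This normalization divides $u$ by a further constant $C$.)

Choose $\alpha\in(0,\sigma)$ with $\lambda L^\alpha<1$. Since $u$ is bounded, there is $C_1\ge(1-\lambda L^\alpha)^{-1}$ such that $\omega(r)\le C_1r^\alpha$ for $r_0/L\le r\le r_0$. By induction, the same bound holds for all $0<r\le r_0$. As $z\in\sO\cap B'$ is arbitrary, $u$ has a representative with $|u(z)-u(z')|\le C|z-z'|^\alpha$ on $\sO\cap B'$, and this representative extends to the closure.
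\end{proof}

\begin{rmk}[Strong maximum principle]
Suppose that $Au\le0$ and $u\le M$ in a connected set $\sO$, with $cM\ge0$. Then $w=M-u$ obeys $Aw\ge0$. If $r\le1$, $B_{35r}^+(z)\subset\sO$ and $\inf_{B_r^+(z)}w=0$, then Proposition \ref{prop:growth} forces $|\{w\ge t\}\cap B_r^+(z)|=0$ for every $t>0$. Here $z$ may lie on $\Gamma_0$. By the same argument, the set of points of $\sO$ near which $w=0$ a.e.\ is relatively closed. It is also open, so $u\equiv M$. Compare \cite[Theorem 1.18]{FP}; a sign condition on $c$ is needed already in the uniformly elliptic case.
\end{rmk}

\section{H\"older continuity for the variational inequality}\label{sec:obstacle}

\begin{proof}[Proof of Theorem \ref{thm:obstacle}]
Taking $v\ge0$ in \eqref{eq:VI} gives $Au\ge f$. Let $\varphi\ge0$ be a smooth test function in $B$, and let $\chi=\min\{(u-\psi)/\eps,1\}$. Small multiples of $\pm\varphi\chi$ are admissible in \eqref{eq:VI}, so $\fa(u,\varphi\chi)=(f,\varphi\chi)\le(g,\varphi\chi)$. Also $\fa(\psi,\varphi(1-\chi))\le(g,\varphi(1-\chi))$. Adding these inequalities, we find
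\[
\fa(u,\varphi)\le(g,\varphi)+\fa\big(u-\psi,\varphi(1-\chi)\big).
\]
In the last term, the part containing $\nabla\chi$ is nonpositive. As $\eps\to0$, the rest converges to an integral over $\{u=\psi\}$, where $u-\psi$ and its gradient vanish a.e. Hence $Au\le g$.
\end{proof}

\begin{rmk}[The obstacle problem on a strip]\label{rmk:obstacle}
In \cite[Theorem 1.20]{FP}, the functions $f$ and $(A\psi-f)^+$ are bounded on $\sO_\delta=\sO\cap\{y<\delta\}$, and $\psi$, $\nabla\psi$ and $yD^2\psi$ lie in $L^2(\sO_\delta,\fw)$. Then $\fa(\psi,\varphi)=(A\psi,\varphi)$ for smooth test functions supported in $\{y<\delta\}$. To see this, cut off at height $\eps$ and integrate by parts; the error is at most $C\int_{\supp\varphi\cap\{y<\eps\}}|\nabla\psi|\,d\fm$, which tends to $0$. The variational inequality of \cite{FP}, tested with $u+\eps v/\kappa$ for small $\eps$, gives \eqref{eq:VI}.

So Theorem \ref{thm:obstacle} applies at every $z_0\in\partial\HH$, with $g=f+(A\psi-f)^+$, $R_0=\delta$ and $R_1=3\delta/4$. It shows that $u$ is H\"older continuous on bounded subsets of $\bar\sO_{\delta/2}$, with no condition on the sign of $c$ or the height of $\sO$. The norm on all of $\bar\sO_{\delta/2}$ is finite if and only if $\sup_{z_0}\|u\|_{2,\sO\cap B_\delta(z_0)}<\infty$. This holds, for example, when $\sO_\delta$ is bounded or $\tau=0$.

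That proviso is absent from \cite[Theorem 1.20]{FP}, but it cannot be dropped for arbitrary $\tau$. On $\sO=\RR\times(0,1)$, the positive function $u=(1-y)e^{4x+2y}$ satisfies $-y\Delta u-(6-10y)u_y+6u=0$ and belongs to $H_0^1(\sO\cup\Gamma_0,\fw)$ when $\tau>8$. It solves the obstacle problem with $f=\psi=0$, and it is unbounded.
\end{rmk}

\section{Harnack inequality}\label{sec:harnack}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
Take $s=n+\beta$. The function $u$ is continuous in $\sO$ by the interior theory. We first suppose that $B_{35}^+\subset\sO$ and show that
\begin{equation}\label{eq:halfharnack}
C^{-1}u(\mathbf e)\le u\le Cu(\mathbf e)\quad\text{in }B_1^+ .
\end{equation}
By \eqref{eq:intharnack} and Lemma \ref{lem:chain},
\begin{equation}\label{eq:twosided}
(y/4)^\gamma u(\mathbf e)\le u(z)\le(4/y)^\gamma u(\mathbf e),\qquad z\in B_2^+ .
\end{equation}

\step{1}{Lower bound}
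We have $u\ge t:=8^{-\gamma}u(\mathbf e)$ on $B_1^+\cap\{y>1/2\}$. So Proposition \ref{prop:growth} gives the first inequality in \eqref{eq:halfharnack}.

\step{2}{Upper bound}
The number $S=\sup_{B_2^+}(2-|z|)^\gamma u(z)$ is finite by Theorem \ref{thm:sup}. Let $z_1=(x_1,y_1)\in B_2^+$ and $\rho=(2-|z_1|)/4$. If $y_1\ge\rho$, then $\rho^\gamma u(z_1)\le Cu(\mathbf e)$ by \eqref{eq:twosided}.

If $y_1<\rho$, let $D=B_{2\rho}^+(x_1,0)$ and $0<\eps<1$. We have $u\le S\rho^{-\gamma}$ on $D$, and $\fm(D\cap\{y<\eps\rho\})\le C\eps^\beta\rho^N$. On the rest of $D$ we use \eqref{eq:twosided}. Theorem \ref{thm:sup} and Remark \ref{rmk:scaling} then give
\[
\rho^\gamma u(z_1)\le C\rho^{\gamma-N/2}\|u\|_{2,D}\le C\eps^{\beta/2}S+C\eps^{-\gamma}u(\mathbf e).
\]
Taking the supremum over $z_1$ and fixing $\eps$ small, we obtain $S\le Cu(\mathbf e)$. This proves \eqref{eq:halfharnack}.

\step{3}{Covering}
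Let $r=\min\{1,\delta\}/400$ and $z\in\sO'$. Then $\sup_{B_r^+(z)}u\le C\inf_{B_r^+(z)}u$. If $y\ge8r$, this is \eqref{eq:intharnack}; otherwise it follows from \eqref{eq:halfharnack}, rescaled to $B_{9r}^+(x,0)$. The set $\sO'$ is covered by at most $C$ such sets $B_r^+(z)$. Since $\sO'$ is connected, any two of them are joined by a chain of overlapping members of the cover.
\end{proof}

\end{document}
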